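\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{propo}{Proposition}
\newtheorem*{coro}{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Db}{\mathrm{D}^b}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A Hurwitz bound for the Calabi--Yau dimension]{Extended canonical algebras and a Hurwitz bound for the Calabi--Yau dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

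\section{Introduction}

\subsection{Main results}
We work over the field $\C$. Let $Q$ be a Dynkin quiver with Coxeter number $h$. The Serre functor $S$ of the derived category $\Db(\C Q)$ satisfies $S^h\cong[h-2]$, so this category is \emph{fractionally Calabi--Yau of dimension} $1-2/h$. For a tubular canonical algebra, as for an elliptic curve, the dimension is one. These two classes are the categorical counterparts of the simple and the simple elliptic singularities.

In \cite{LP}, Lenzing and de la Pe\~na introduced the \emph{extended canonical algebras} $C[P]$, the one-point extensions of a canonical algebra $C$ by an indecomposable projective module. For wild $C$ they identified $\Db(C[P])$ with the graded singularity category of a Fuchsian singularity $R$, and they determined when the Coxeter transformation is periodic. If $R$ is a hypersurface of degree $h$, the category is fractionally Calabi--Yau of dimension $1+2/h$. This applies to Arnold's $14$ exceptional unimodal singularities. The largest degree is $h=42$. It occurs for the weight type $(2,3,7)$, where $R$ is the singularity $E_{12}\colon x^2+y^3+z^7=0$.

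It is natural to ask whether these algebras are just examples, or whether they are what must come after the Dynkin and the tubular ones. We answer this for the first step, among all smooth and proper categories with a Serre-invariant stability condition.

A Bridgeland stability condition $\sigma=(Z,\Pp)$ on such a category is called \emph{Gepner of dimension} $c\in\mathbb{R}$ if
\[
S\,\Pp(\phi)=\Pp(\phi+c)\qquad\text{and}\qquad Z(SE)=e^{i\pi c}Z(E)
\]
for all $\phi$ and $E$; see \cite{To,Qiu,KOT}. The number $c$ is the Serre dimension of the category \cite{KOT}. In particular it is the Calabi--Yau dimension, when there is one. Gepner stability conditions exist for Dynkin quivers \cite{KST}, for tubular algebras and elliptic curves (slope stability), and for the graded singularity categories of all smooth projective hypersurfaces \cite{ALT}.

Kikuta, Ouchi and Takahashi \cite{KOT} showed that a connected category with $c<1$ is the derived category of a Dynkin quiver. Beyond dimension one, the closest result we know is due to Sung \cite{Su}. He shows that a connected noncommutative variety \emph{without exceptional objects}, having a stability condition of global dimension less than $6/5$, is a curve. That hypothesis excludes all the algebras above.

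The Dynkin dimensions $1-2/h$ accumulate at $1$ from below. Our main result is that there is a gap above $1$, and that the gap ends in exactly one category.

\begin{theorem}\label{thm:1}
Let $\Dd$ be a connected smooth and proper category with a Gepner stability condition of dimension $c>1$. Then
\[
c\ \ge\ \frac{22}{21}=1+\frac{2}{42}.
\]
Equality holds if and only if $\Dd$ is equivalent to the derived category of the extended canonical algebra of weight type $(2,3,7)$, that is, to the graded singularity category of $E_{12}$. This category does admit a Gepner stability condition.
\end{theorem}

No tilting object, exceptional sequence or geometric origin is assumed, and the Serre functor need not be periodic. The statement is parallel to the bound $\chi\le-1/42$ for hyperbolic orbifolds which underlies Hurwitz's theorem on automorphisms of curves. It also holds for the weaker form of Serre invariance used for Kuznetsov components, see (\ref{s:rem}). Together with the work of van Roosmalen \cite{vR} on hereditary categories it gives the following list.

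\begin{theorem}\label{thm:2}
The connected smooth and proper fractionally Calabi--Yau categories of dimension at most $22/21$ which admit a Gepner stability condition are exactly the derived categories of
\begin{itemize}
\item[(a)] the Dynkin quivers,
\item[(b)] the tubular canonical algebras and the elliptic curves,
\item[(c)] the extended canonical algebra of weight type $(2,3,7)$.
\end{itemize}
\end{theorem}

The proof of Theorem~\ref{thm:1} has two independent parts. Let $\bA_n$ be the linearly oriented quiver with $n$ vertices, and put $N_n(r)=\C\bA_n/\mathrm{rad}^r$. The algebra $N_{12}(3)$ is derived equivalent to $\C\bA_2\otimes\C\bA_6$ and to the extended canonical algebra of type $(2,3,7)$; see \cite{La,KLM,LMR} for this and related facts. In sections~\ref{sect:links} and~\ref{sect:nak} we find this algebra inside $\Dd$, using the plane geometry of the central charges of stable objects of small mass.

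\begin{theorem}\label{thm:3}
Let $\Dd$ be as in Theorem~\ref{thm:1} and assume $1<c\le22/21$. Then there are stable objects $Y_0,\dots,Y_{11}$ whose direct sum $T$ satisfies $\End(T)\cong N_{12}(3)$ and $\Hom(T,T[n])=0$ for $n\neq0$.
\end{theorem}

In general the Serre dimension of an admissible subcategory can exceed that of the ambient category \cite{EL}. For Gepner stability conditions of dimension at most one this does not happen \cite{KOT}. In sections~\ref{sect:prod} and~\ref{sect:mono} we exclude it in every dimension when the subcategory is that of a Brieskorn--Pham singularity.

\begin{theorem}\label{thm:4}
Let $\Dd$ be a connected smooth and proper category with a Gepner stability condition of any dimension $c$. Let $\Aa\subset\Dd$ be a thick subcategory equivalent to $\Db(B)$, where $B=\C\bA_{p_1-1}\otimes\dots\otimes\C\bA_{p_r-1}$ with $r\ge1$ and all $p_i\ge3$. Then
\[
c\ \ge\ c(B):=\sum_{i=1}^r\Bigl(1-\frac2{p_i}\Bigr).
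\]
If equality holds and $\Aa$ is generated by stable objects, then $\Aa=\Dd$.
\end{theorem}

To prove this we tensor with further quivers of type $\bA$ until $\Aa$ becomes the derived category of a Calabi--Yau orbifold, and then study the Kodaira--Spencer classes of a generic point. Stability conditions on such tensor products were constructed by Aravena, Liu and Tevelev \cite{ALT}; see also the earlier work \cite{HKS}. We claim no novelty for their existence, but we include a short proof of the version we need.

\subsection{Notation and conventions}
A \emph{smooth and proper category} is the perfect derived category $\Dd=\per\Ee$ of a smooth and proper dg algebra $\Ee$. It is \emph{connected} if it is nonzero and is not the direct sum of two nonzero triangulated subcategories. We put $\tau=S[-1]$ and $\Hom^\bullet(X,Y)=\bigoplus_n\Hom(X,Y[n])[-n]$.

For stability conditions we follow \cite{Br}, and we always require the \emph{support property}. This means that $Z$ factors through a map $v\colon K_0(\Dd)\to\Lambda$ to a normed lattice of finite rank, and that $\|v(E)\|\le K|Z(E)|$ for a constant $K$ and all semistable $E$. Every object then has a finite filtration with stable factors of non-increasing phases, its \emph{stable factors}. The \emph{mass} $m(E)$ is the sum of the numbers $|Z(F)|$ over the stable factors $F$ of $E$. Below any given bound, the masses of stable objects take only finitely many values. We write $\phi(E)$ for the phase of a semistable object. For an interval $I$, the category $\Pp(I)$ consists of the objects whose stable factors have phases in $I$.

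\section{Morphisms between stable objects}\label{sect:links}

In this section and the next, $\Dd$ is as in Theorem~\ref{thm:3}. We write $c=1+\delta$, so that $0<\delta\le1/21$. The functor $\tau$ preserves stability and mass, and raises phases by $\delta$.

\subsection{}\label{s:links}
The \emph{angle} of a morphism $U\to V$ between stable objects is $\phi(V)-\phi(U)$. By Serre duality a nonzero morphism has angle in $[0,1+\delta]$. Angle $0$ forces $V\cong U$, and angle $1+\delta$ forces $V\cong SU$. In both cases $\Hom(U,V)=\C$.

A nonzero morphism between stable objects whose angle $\theta$ satisfies $0<\theta<1+\delta$ will be called a \emph{link}, and its two ends are said to be \emph{linked}. If $U\to V$ is a link, Serre duality gives a \emph{dual link} $V\to SU$, of angle $1+\delta-\theta$.

\begin{propo}
There is at least one link in $\Dd$.
\end{propo}

\begin{proof}
Assume there is none. Stable objects in different orbits of the group generated by $\tau$ and $[1]$ are then orthogonal. As $\Dd$ is connected there is only one orbit, say that of $E$. Put $E_i=\tau^iE$. A generator of $\Dd$ has finitely many stable factors and is not orthogonal to any $E_i$. Hence $E_r\cong E[n]$ for some $r\ge1$, which we choose minimal. Here $n=r\delta\ge1$, so $r\ge21$. For $0\le i,j<r$ the only nonzero spaces $\Hom^\bullet(E_i,E_j)$ are
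\begin{gather*}
\Hom^\bullet(E_i,E_i)=\C,\qquad \Hom^\bullet(E_i,E_{i+1})=\C[-1],\\
\Hom^\bullet(E_{r-1},E_0)=\C[-1-n].
\end{gather*}
Put $U_0=E_0$, and for $1\le j<r$ define $U_j$ by the non-split triangle $E_j\to U_j\to U_{j-1}\to E_j[1]$. This is possible because, by induction, for $1\le i<r$ the space $\Hom^\bullet(U_j,E_i)$ is $\C[-1]$ if $i=j+1$ and is zero otherwise.

So $U=U_{r-1}$ is left orthogonal to $E_1,\dots,E_{r-1}$, and together with them it generates $\Dd$. The thick subcategory generated by $U$ is therefore a semiorthogonal component of $\Dd$, hence smooth \cite{LS}. But
\[
\Hom^\bullet(U,U)=\Hom^\bullet(U,E_0)=\C\oplus\C[-1-n].
\]
The dg endomorphism algebra of $U$ is formal for degree reasons, so it is $\C[\epsilon]/(\epsilon^2)$ with $\deg\epsilon\ge2$. This algebra is not smooth, since its simple module is not perfect.
\end{proof}

\subsection{}\label{s:tri}
The next lemma is a substitute for the image of a morphism.

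\begin{lemma}
Let $f\colon U\to V$ be a link of angle $\theta<1$. Let $C_1,\dots,C_r$ be the stable factors of its cone $C$, in the order of the filtration. Let $\Delta$ be the closed triangle with vertices $0$, $Z(U)$, $Z(V)$. There are objects $U=I_0,I_1,\dots,I_r=V$ with the following properties.
\begin{itemize}
\item[(a)] The map $f$ factors through each $I_i$. Moreover $I_i\in\Pp([\phi(U),\phi(V)])$ and $Z(C_i)=Z(I_i)-Z(I_{i-1})$.
\item[(b)] The charges of $I_i$ and of its stable factors lie in $\Delta\setminus\{0\}$. For $0<i<r$ no stable factor of $I_i$ has charge $Z(U)$ or $Z(V)$.
\item[(c)] The natural maps $V\to C_r$ and $C_1\to U[1]$ are links.
\item[(d)] If $\theta\le1/2$, then $|Z(I_i)|\ge m(F)$ for each stable factor $F$ of $I_i$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\alpha=\phi(U)$ and $\beta=\phi(V)$. Then $C\in\Pp([\beta,\alpha+1])$, and $Z(C)=Z(V)-Z(U)$ has a phase $\gamma\in(\beta,\alpha+1)$.

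(a) Let $C_{\le i}\to C\to C_{>i}$ be the triangles of the filtration, and let $I_i$ be the cone of $C_{\le i}[-1]\to U$. The octahedral axiom gives a factorization $U\to I_i\to V$ of $f$ and a triangle $C_{>i}[-1]\to I_i\to V$. The defining triangle shows that the phases of $I_i$ are at least $\alpha$, and the second triangle shows that they are at most $\beta$. Finally $Z(I_i)=Z(U)+Z(C_{\le i})$.

(b) Let $\ell$ be the real linear form on $\C$ with $\ell(Z(U))=\ell(Z(V))=1$. It is positive on phases in $(\gamma-1,\gamma)$ and negative on phases in $(\gamma,\gamma+1)$. So the numbers $\ell(Z(C_k))$ are first non-positive and then non-negative, and their sum is zero. Hence $\ell(Z(I_i))\le1$. Now $I_i\ne0$, and $\ell$ is positive on the charge of each of its stable factors. This proves the first claim. A stable factor of charge $Z(U)$ or $Z(V)$ would have to be the only one, so $Z(C_{\le i})$ or $Z(C_{>i})$ would vanish. For $0<i<r$ this is impossible, because $[\beta,\alpha+1]$ has length less than one.

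(c) We have $\phi(C_r)\le\gamma<\alpha+1$, so $\Hom(U[1],C_r)=0$. Hence $V\to C\to C_r$ is nonzero. It is not invertible, since its composite with $f$ vanishes, and its angle is less than one. The other map is treated dually.

(d) The charges of the stable factors of $I_i$ have pairwise non-negative scalar products.
\end{proof}

\subsection{}\label{s:small}
By (\ref{s:links}) and the support property, the minimum of $\max\{m(U),m(V)\}$ over all links $U\to V$ exists. \emph{We rescale $Z$ so that this minimum is $1$.} A stable object of mass less than $1$ is called \emph{small}. Thus two small objects are never linked. Let $\Nn$ be the full subcategory of objects all of whose stable factors are small.

\begin{lemma}
$\Nn$ is a thick subcategory of $\Dd$, invariant under $\tau$.
\end{lemma}

\begin{proof}
Clearly $\Nn$ is closed under shifts, $\tau$ and direct summands. It suffices to show that the cone $M$ of a map $e\colon E[-1]\to N$ lies in $\Nn$ when $N\in\Nn$ and $E$ is small. Let $\phi=\phi(E)$, and denote truncations with respect to the phase by subscripts.

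Suppose the induced map $E[-1]\to N_{\le\phi-1}$ is zero. As $E[-1]$ is not linked with any factor of $N$, we have $\Hom(E[-1],N_{(\phi-1,\phi)})=0$. So $e$ factors through $N_{\ge\phi}$. Then $M$ is filtered by $N_{\ge\phi}$, $E$ and $N_{<\phi}$, in this order, and $M\in\Nn$.

Otherwise $E[-1]$ embeds into the semistable factor of $N$ of phase $\phi-1$. The cone $N'$ of $E[-1]\to N_{\le\phi-1}$ then lies in $\Nn$ and has phases at most $\phi-1$. The triangle $N_{>\phi-1}\to M\to N'$ shows that $M\in\Nn$.
\end{proof}

\subsection{}\label{s:self}
We draw two consequences.

\begin{coro}
Let $X$ be a stable object.
\begin{itemize}
\item[(a)] If $m(X)\ge1$ and $j\ge1$, then no morphism $X\to\tau^jX$ has its cone in $\Nn$.
\item[(b)] If $m(X)\le1$, then $\Hom(X,\tau^jX)=0$ for $1\le j\le6$. In particular $X$ is exceptional.
\end{itemize}
\end{coro}

\begin{proof}
(a) Otherwise the iterated maps $X\to\tau^{nj}X$ have cones in $\Nn$ as well. These maps vanish once $nj\delta>1+\delta$. So $X[1]$ is a summand of an object of $\Nn$, which is absurd.

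(b) A nonzero map $X\to\tau^jX$ is a link, so $m(X)=1$. The triangle $\Delta$ of (\ref{s:tri}) has two sides of length one, which enclose the angle $\pi j\delta<\pi/3$ at the origin. Any two points of $\Delta\setminus\{0\}$ therefore have distance less than one. By Lemma~(\ref{s:tri})(a),(b) the cone lies in $\Nn$, contradicting (a).
\end{proof}

\section{The Nakayama algebra $N_{12}(3)$}\label{sect:nak}

\subsection{}\label{s:short}
Let $b\le1$ be the least mass of a stable object that is linked with a stable object of mass one. Then:
\begin{equation}\tag{$*$}
\text{no stable object of mass $b$ is linked with a small object.}
\end{equation}
Indeed, for $b<1$ both objects would be small, and for $b=1$ the claim is the definition of $b$. A link is called \emph{short} if the masses of its ends are $1$ and $b$, in either order. Short links exist, and the dual of a short link is short.

\begin{lemma}
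The cone of a short link is stable, of mass at least one. The angle $\theta$ of a short link satisfies
\[
\cos\pi\theta\le b/2\qquad\text{and}\qquad 1/3\le\theta\le2/3+\delta.
\]
\end{lemma}

\begin{proof}
Let $f\colon U\to V$ be a short link with cone $C$, and assume first that $\theta<1$. We use the notation of (\ref{s:tri}). The triangle $\Delta$ lies in the closed unit disc and meets the unit circle only in vertices. Suppose $r\ge2$. Then all stable factors of $I_1$ are small, and none is isomorphic to $U$ or $V$. Since $f$ factors through $I_1$, each of $U$ and $V$ is linked with one of these factors. This contradicts $(*)$.

So $C$ is stable. It is linked with both $V$ and $U[1]$, and $(*)$ gives
\[
1\le m(C)^2=1+b^2-2b\cos\pi\theta.
\]
Hence $\cos\pi\theta\le b/2$ and $\theta\ge1/3$.

We have shown that no short link has angle less than $1/3$. By duality none has angle greater than $2/3+\delta$. So the assumption $\theta<1$ always holds.
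\end{proof}

\subsection{}\label{s:rigid}
We next show that short links have multiplicity one.

\begin{lemma}
If $U\to V$ is a short link, then $\Hom(U,V)=\C$ and $\Hom(U,\tau^{\pm1}V)=0$.
\end{lemma}

\begin{proof}
Let $\theta$ be the angle of the link and $C$ its cone. As $\theta\le5/7$, we have $m(C)^2\le2+2\cos(2\pi/7)$. So $1\le m(C)<1.81$.

We claim that $\Hom(C,\tau C)=0$. We have $\Hom(U[1],\tau V)=0$ because $\theta+\delta<1$, and $\Hom(U,\tau U)=\Hom(V,\tau V)=0$ by (\ref{s:self}). Therefore
\[
\Hom(U[1],\tau C)=0=\Hom(C,\tau V).
\]
Suppose $u\colon C\to\tau C$ is nonzero. Then the composites $V\to C\to\tau C$ and $C\to\tau C\to\tau U[1]$ are nonzero. Apply (\ref{s:tri}) to $u$. Both composites factor through each $I_i$. The phases of $I_i$ lie strictly between $\phi(V)$ and $\phi(\tau U[1])$, and these two numbers differ by less than one. So each of $V$ and $\tau U[1]$ is linked with a stable factor of $I_i$. By $(*)$, some stable factor of $I_i$ is not small.

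It follows that $1\le|Z(I_i)|<1.81$ for all $i$. The arguments of these numbers differ by at most $\pi\delta<0.15$. Hence
\[
|Z(I_i)-Z(I_{i-1})|^2\le0.81^2+(1.81\cdot0.15)^2<1.
\]
Thus the cone of $u$ lies in $\Nn$, which contradicts (\ref{s:self})(a). The claim follows.

So $U$, $V$ and $C$ are exceptional. Put $d_j=\dim\Hom(U,\tau^jV)$. For $j=0,1$ the angle $\theta+j\delta$ lies in $(\delta,1)$, so $d_j$ equals the Euler form $\chi(U,\tau^jV)$. We obtain
\[
1=\chi(C,C)=2-\chi(U,V)-\chi(V,U)=2-d_0+d_1,
\]
that is, $d_0=d_1+1$. If $d_1>0$, the same formula applies to a short link $\tau V\to SU$, where it reads $d_1=d_0+1$. This is impossible, so $d_1=0$ and $d_0=1$. Applying this conclusion to the dual link $V\to SU$ gives $d_{-1}=0$.
\end{proof}

\subsection{}\label{s:trap}
The next vanishing uses the minimality of $b$ once more.

\begin{lemma}
If $U\to V$ is a short link, then $\Hom(U,\tau^jV)=0$ for $2\le|j|\le6$.
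\end{lemma}

\begin{proof}
The assertion does not change when we pass to the dual link. So assume $m(U)=1$ and $m(V)=b$. For $|j|\le6$ a nonzero map $U\to\tau^jV$ has angle in $(0,1]$, so it is again a short link. It is therefore enough to treat $2\le j\le6$.

Let $f\colon U\to V$ be the given link, with angle $\alpha$ and cone $C$. If $\Hom(U,\tau^jV)\neq0$, Serre duality gives a short link
\[
g\colon V\to U':=\tau^{1-j}U[1].
\]
Its angle $\beta$ satisfies $\alpha+\beta=1-(j-1)\delta<1$. By (\ref{s:self}) we have $\Hom(U,U')=\Hom(U,\tau^jU)^*=0$. Hence $gf=0$, and $g$ factors through a nonzero map $u\colon C\to U'$. If $u$ were invertible, then $C\to U[1]$ would give a nonzero map $\tau^{1-j}U\to U$, contrary to (\ref{s:self}). So $u$ is a link, of angle less than $\beta$. Let $W$ be its cone.

We first show that $|Z(W)|<b$. Rotate the plane so that $\phi(V)=0$. Put $\lambda=\cos(\pi(\alpha+\beta)/2)>0$ and $\eta=(\beta-\alpha)/2$. Then
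\[
Z(W)=e^{i\pi\beta}+e^{-i\pi\alpha}-b=2\lambda e^{i\pi\eta}-b,
\]
and so $|Z(W)|^2=b^2-4\lambda(b\cos\pi\eta-\lambda)$. By (\ref{s:short}) we have $|\eta|<1/4$ and
\[
2\lambda\cos\pi\eta=\cos\pi\alpha+\cos\pi\beta\le b<2b\cos^2\pi\eta.
\]
Therefore $\lambda<b\cos\pi\eta$, and $|Z(W)|<b$.

Now apply (\ref{s:tri}) to $u$. The triangle $\Delta$ has vertices $0$, $z=Z(C)$ and $z'=Z(U')$, where $|z|\ge1=|z'|$ and $|z-z'|<b\le1$. In particular its angle at the origin is acute. Let $W_r$ be the last stable factor of $W$, and put $p=Z(I_{r-1})=z'-Z(W_r)$.

The map $g$ factors through $I_{r-1}$, whose phases lie in $(0,1)$. So $V$ is linked with a stable factor of $I_{r-1}$. By $(*)$ and (\ref{s:tri})(d) we get $|p|\ge1$. Thus $p$ lies in the convex hull of $z/|z|$, $z$ and $z'$. The nearest-point projection onto the unit disc does not increase distances, so these three points all have distance at most $|z-z'|$ from $z'$. Hence
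\[
m(W_r)=|z'-p|<b.
\]
But $W_r$ is linked with $U'$, which has mass one. This contradicts the definition of $b$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:3}}
Choose a short link $U\to V$. Replacing it by its dual if necessary, we may assume that its angle satisfies $1/3\le\theta\le(1+\delta)/2$. Put
\[
Y_{2i}=S^iU,\qquad Y_{2i+1}=S^iV\qquad(0\le i\le5).
\]

Let $X$ be $U$ or $V$, and let $|j|\le5$. A nonzero map $X\to\tau^jX[n]$ has angle in $[0,1+\delta]$. So either $n=0$ and $j\ge0$, or $n=1$ and $j\le1$. In the second case the space of such maps is dual to $\Hom(X,\tau^{1-j}X)$. By (\ref{s:self}), the space $\Hom^\bullet(X,S^jX)$ is thus $\C$ in degree zero for $j=0,1$, and is zero for the other $j$ with $|j|\le5$.

For $-5\le j\le6$ we have $\delta<\theta+j\delta<1$. So $\Hom(U,\tau^jV[n])=0$ for $n\neq0$. By (\ref{s:rigid}) and (\ref{s:trap}), the space $\Hom^\bullet(U,S^jV)$ is $\C$ in degree zero for $j=0$, and is zero for the other $j$ in this range. By Serre duality, $\Hom^\bullet(V,S^jU)$ is $\C$ in degree zero for $j=1$, and is zero for the other $j$ in this range.

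Altogether, $\Hom^\bullet(Y_k,Y_l)$ is $\C$ in degree zero if $l-k\in\{0,1,2\}$, and is zero otherwise. Composition $\Hom(Y_{k+1},Y_{k+2})\times\Hom(Y_k,Y_{k+1})\to\Hom(Y_k,Y_{k+2})$ is nonzero, because $Y_{k+2}=SY_k$ and the Serre pairing is non-degenerate. Hence $\End(T)\cong N_{12}(3)$. \qed

\section{Tensor products with quivers of type $\bA$}\label{sect:prod}

\subsection{}\label{s:prod}
For $\Dd=\per\Ee$ and the path algebra $B$ of an acyclic quiver, or a tensor product of such algebras, put $\Dd\otimes B=\per(\Ee\otimes B)$. This category is smooth and proper. It is generated by the external products $X\boxtimes M$, and $S(X\boxtimes M)\cong SX\boxtimes SM$. The following should be compared with \cite[Section~3]{ALT}.

\begin{propo}
Let $h\ge3$. If a smooth and proper category $\Dd$ has a Gepner stability condition $(Z,\Pp)$ of dimension $c$, then $\Dd\otimes\C\bA_{h-1}$ has one of dimension $c+1-2/h$.
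\end{propo}

The proof occupies the rest of this section. Put $n=h-1$. An object $E$ of $\Dd\otimes\C\bA_n$ is a diagram $E_1\to\dots\to E_n$ of perfect dg modules. Put $E_0=E_{n+1}=0$ and
\[
V_jE=\mathrm{cone}(E_j\to E_{j+1})\qquad(0\le j\le n).
\]
For $X\in\Dd$ and $0\le j<k\le n$, let $X\langle j,k\rangle$ be the diagram with $X$ at the places $j<l\le k$, identity maps between them, and zero elsewhere. These are exactly the objects $E$ with $V_lE=0$ for all $l\ne j,k$. There are the usual adjunctions
\begin{align*}
\Hom(X\langle j-1,j\rangle,E)&=\Hom(X[1],V_jE),\\
\Hom(E,X\langle j,j+1\rangle)&=\Hom(V_jE,X),\\
\Hom(X\langle0,n\rangle,E)&=\Hom(X,V_0E),\\
\Hom(E,X\langle0,n\rangle)&=\Hom(V_nE,X[1]).
\end{align*}

For $0\le t\le2/h$ put $Z_t(E)=\sum_{l=1}^ne^{-i\pi tl}Z(E_l)$. This factors through $\Lambda^n$. We call a stability condition $(Z_t,\Pp_t)$ \emph{compatible} if
\[
X\langle j,k\rangle\in\Pp_t\bigl(\phi-t(j+k+1)/2\bigr)\qquad\text{for all }X\in\Pp(\phi)\text{ and all }j<k.
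\]
For $t=0$ there is a compatible stability condition. Namely, let $\Pp_0(\phi)$ consist of the diagrams with all terms in $\Pp(\phi)$, and form Harder--Narasimhan filtrations termwise.

\subsection{}\label{s:supp}
Compatibility implies a uniform support property.

\begin{lemma}
Let $0<t\le2/h$, let $(Z_t,\Pp_t)$ be compatible and let $E\in\Pp_t(\phi)$. Then
\[
V_jE\in\Pp([\phi+tj+t,\ \phi+tj+1])\qquad\text{and}\qquad\sum_{j=0}^nm(V_jE)\le2|Z_t(E)|.
\]
\end{lemma}

\begin{proof}
The first adjunction gives the upper bound on the phases for $j\ge1$. The second gives the lower bound for $j<n$. The last two give the two remaining bounds, because $th/2\le1$.

Summation by parts yields
\[
2\sin(\pi t/2)\,Z_t(E)=\sum_{j=0}^ne^{-i\pi(tj+(1+t)/2)}Z(V_jE).
\]
Each stable factor of each $V_jE$ contributes to the right hand side a vector whose phase is within $(1-t)/2$ of $\phi$. Project onto the direction $e^{i\pi\phi}$ and use $\cos(\pi(1-t)/2)=\sin(\pi t/2)$.
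\end{proof}

\subsection{}\label{s:def}
We now deform $t$ from $0$ to $2/h$.

\begin{lemma}
There is a compatible stability condition for $t=2/h$.
\end{lemma}

\begin{proof}
We use Bridgeland's deformation theorem \cite[Theorem~7.1]{Br} in the following form. If $(Z_t,\Pp_t)$ has the support property with constant $K$, if $0<\varepsilon<1/8$, and if $\|Z_{t'}-Z_t\|<\sin(\pi\varepsilon)/K$, then there is a stability condition $(Z_{t'},\Pp_{t'})$ whose slicing has distance less than $\varepsilon$ from $\Pp_t$.

Assume that $(Z_t,\Pp_t)$ is compatible, that $0<t'-t<1/h$, and that either $t=0$ or $4\varepsilon<t$. We claim that $(Z_{t'},\Pp_{t'})$ is compatible. Let $E=X\langle j,k\rangle$ with $X$ semistable. After a rotation we may assume $\phi(X)=0$. It suffices to show that $E$ is semistable for $\Pp_{t'}$, since its phase is then determined by its charge and the bound on the distance.

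Suppose it is not, and let $E'\to E\to E''$ be the triangle given by its first Harder--Narasimhan factor. Then $\operatorname{Im}(Z_{t'}(E')/Z_{t'}(E))>0$. For $\Pp_t$, all phases of $E'$ and $E''$ are within $2\varepsilon$ of the phase of $E$. Let $\mathcal H=\Pp((-\frac12,\frac12])$. Every subobject $X'$ of $X$ in $\mathcal H$ satisfies $\operatorname{Im}Z(X')\le0$.

Let $t=0$. All terms of $E'$ and $E''$ lie in $\mathcal H$. So $E'$ is a chain $X_{j+1}\subset\dots\subset X_k$ of subobjects of $X$. With $a=(j+k+1)/2$, the number $\operatorname{Im}(Z_{t'}(E')/Z_{t'}(E))$ is a positive multiple of
\[
\sum_l\operatorname{Im}Z(X_l)\cos\pi t'(a-l)+\sum_l\operatorname{Re}Z(X_l)\sin\pi t'(a-l).
\]
The first sum is non-positive termwise. The second is non-positive too: pair $l$ with $2a-l$, and note that $\operatorname{Re}Z(X_l)$ is non-decreasing in $l$. This is a contradiction.

Let $4\varepsilon<t$. For $l\neq j,k$ we have $V_lE''\cong V_lE'[1]$. By (\ref{s:supp}), the phases of $V_lE'$ and $V_lE''$ lie in a common interval of length $1-t+4\varepsilon<1$. So both objects vanish. Hence $E'=X'\langle j,k\rangle$ and $E''=X''\langle j,k\rangle$, with a triangle $X'\to X\to X''$. Compatibility of $\Pp_t$ gives $X',X''\in\mathcal H$. Then $Z_{t'}(E')/Z_{t'}(E)=Z(X')/Z(X)$ has non-positive imaginary part, again a contradiction.

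This proves the claim. The case $t=0$ gives a compatible stability condition for some $t_1>0$. Fix $\varepsilon<\min\{1/8,t_1/4\}$. By (\ref{s:supp}) the constant $K$ can be chosen independently of $t$. So we reach $2/h$ from $t_1$ in finitely many steps.
\end{proof}

\subsection{Proof of Proposition~(\ref{s:prod})}
Let $t=2/h$ and let $(Z_t,\Pp_t)$ be compatible. The Serre functor is given by
\begin{align*}
S(X\langle j,k\rangle)&\cong(SX)\langle j+1,k+1\rangle[1]\qquad(k<n),\\
S(X\langle j,n\rangle)&\cong(SX)\langle0,j+1\rangle.
\end{align*}
For semistable $X$ we have $|Z_t(X\langle j,k\rangle)|=m(X)\sin(\pi(k-j)/h)/\sin(\pi/h)$. So on these objects $S$ preserves the mass and raises the phase by $c'=c+1-t$. Their classes generate the Grothendieck group, hence $Z_t\circ S=e^{i\pi c'}Z_t$. It follows that $\Pp'(\phi)=S\,\Pp_t(\phi-c')$ defines a second compatible stability condition with central charge $Z_t$.

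An object $E\in\Pp_t(\phi)$ is filtered by the objects $(V_jE)\langle j,n\rangle$, $0\le j<n$. By (\ref{s:supp}) and compatibility, their phases for $\Pp'$ lie in
\[
[\phi-1+t+tj/2,\ \phi+tj/2]\subset[\phi-1+t,\ \phi+1-t].
\]
So the two slicings have distance less than one. As the central charges agree, $\Pp'=\Pp_t$ by \cite[Lemmas~6.1 and~6.4]{Br}. \qed

\section{Monotonicity of the dimension}\label{sect:mono}

\subsection{}\label{s:trace}
Let $\Dd$ be a smooth and proper category, let $d$ be an integer, and put $\Phi=[-d]\circ S$. A morphism $f\colon M\to\Phi M$ is called \emph{nilpotent} if $\Phi^{n-1}(f)\circ\dots\circ\Phi(f)\circ f=0$ for some $n$. We use the same word for other autoequivalences in place of $\Phi$.

Serre duality is given by traces $\tr_M\colon\Hom(M,SM)\to\C$. They satisfy $\tr_M(g\circ u)=\tr_I(S(u)\circ g)$ for $u\colon M\to I$ and $g\colon I\to SM$. For a natural transformation $\alpha\colon\mathrm{id}\to[d]$ and $f\colon M\to\Phi M$ put
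\[
t_\alpha(f)=\tr_M(f[d]\circ\alpha_M).
\]

\begin{lemma}
Let $\Dd$ have a Gepner stability condition of dimension $c$. If $c<d$, or if $c=d$ and $f$ is nilpotent, then $t_\alpha(f)=0$.
\end{lemma}

\begin{proof}
We use induction on the number of stable factors of $M$, the case $M=0$ being trivial. Let $A\to M$ be the first Harder--Narasimhan factor, of phase $\phi$. If $c<d$, then $\Hom(A,\Phi M)=0$. If $c=d$, then $\Phi$ is an autoequivalence of the abelian category $\Pp(\phi)$, and $f$ restricts to a nilpotent map $A\to\Phi A$. Such a map is not a monomorphism. In both cases $f$ vanishes on a stable subobject $K$ of $A$.

Complete $K\to M$ to a triangle $K\to M\xrightarrow{u}I$. Then $f=v\circ u$ for some $v\colon I\to\Phi M$, and $I$ has one stable factor less than $M$. The map $f'=\Phi(u)\circ v\colon I\to\Phi I$ is nilpotent if $f$ is. By naturality of $\alpha$,
\[
t_\alpha(f)=\tr_M(v[d]\circ\alpha_I\circ u)=\tr_I(S(u)\circ v[d]\circ\alpha_I)=t_\alpha(f')=0.\qedhere
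\]
\end{proof}

\subsection{}\label{s:ks}
We obtain natural transformations from derivations of the ground field, by the classical Kodaira--Spencer construction. Let $k\subset\C$ be a subfield and $\partial$ a $k$-derivation of $\C$. Let $\C_\partial$ be the $\C$-bimodule $\C[\epsilon]/(\epsilon^2)$, on which $a\in\C$ acts by $a$ from the left and by $a+\partial(a)\epsilon$ from the right. If $\Ee_k$ is a dg category over $k$, then every dg module $M$ over $\Ee_k\otimes_k\C$ fits into a functorial exact sequence
\[
0\to M\to\C_\partial\otimes_\C M\to M\to0.
\]
This defines a natural transformation $\kappa_\partial\colon\mathrm{id}\to[1]$ on the derived category. The same construction applies to sheaves on $\X_\C$, for a stack $\X$ over $k$. The middle term is $M\oplus M$ with a modified action of $\C$. So $\kappa_\partial$ commutes with every functor obtained by extension of scalars from a dg functor over $k$.

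Let $\Omega$ be an open subscheme of affine $d$-space over $k$, and let $x=(x_1,\dots,x_d)\in\Omega(\C)$. The algebra $\Ext^\bullet(\Oo_x,\Oo_x)$ is the exterior algebra on the tangent space $\Ext^1(\Oo_x,\Oo_x)=\C^d$. By construction, the value of $\kappa_\partial$ at $\Oo_x$ is, up to sign, the tangent vector $(\partial x_1,\dots,\partial x_d)$. Suppose the $x_i$ are algebraically independent over $k$. Then there are $k$-derivations $\partial_i$ of $\C$ with $\partial_ix_j=\delta_{ij}$, and the product
\[
\alpha=\kappa_{\partial_1}\cdots\kappa_{\partial_d}\colon\mathrm{id}\to[d]
\]
is nonzero at $\Oo_x$. Such points $x$ exist whenever $k$ is countable and $\Omega$ is non-empty.

\subsection{}\label{s:gl}
We recall a fact from \cite{HIMO}, which rests on the method of Orlov \cite{Or}. For $p\ge3$ let $\X_p$ be the Geigle--Lenzing projective space over $\overline{\mathbb Q}$ of dimension $p-2$ with $p$ weights equal to $p$. It is a smooth proper Deligne--Mumford stack whose dualizing sheaf has finite order. It contains the complement of $p$ hyperplanes in $\mathbb P^{p-2}$ as an open subscheme. Its derived category is equivalent to the maximally graded singularity category of $x_1^p+\dots+x_p^p$, and it has a tilting object with endomorphism algebra $(\overline{\mathbb Q}\bA_{p-1})^{\otimes p}$.

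\subsection{Proof of Theorem~\ref{thm:4}: the inequality}\label{s:ineq}
Put
\[
B'=\bigotimes_{i=1}^r(\C\bA_{p_i-1})^{\otimes(p_i-1)},\qquad\X=\prod_{i=1}^r\X_{p_i},\qquad d=\dim\X.
\]
Then $d=\sum_i(p_i-2)=c(B)+c(B')$. By (\ref{s:prod}), the category $\tilde\Dd=\Dd\otimes B'$ has a Gepner stability condition of dimension $c+c(B')$. By (\ref{s:gl}), its subcategory $\tilde\Aa=\Aa\otimes B'\cong\Db(B\otimes B')$ is equivalent to $\Db(\coh\X_\C)$. The equivalence is given by the external product of the tilting objects, so it is defined over $\overline{\mathbb Q}$.

The inclusion $\Aa\subset\Dd$ is defined over a countable field $k\supset\overline{\mathbb Q}$. To see this, let $T\in\Aa$ correspond to $B$, let $G$ generate $\Dd$, and take a minimal $A_\infty$-model of the full dg subcategory with objects $T$ and $G$. Its morphism spaces are finite dimensional. Choose bases, using the basis of paths for $\End(T)=B$. There are only countably many structure constants, and we adjoin them to $\overline{\mathbb Q}$.

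Choose a point $x$ of $\X_\C$ and derivations as in (\ref{s:ks}), and let $P\in\tilde\Aa$ correspond to $\Oo_x$. We obtain a natural transformation $\alpha\colon\mathrm{id}\to[d]$, \emph{defined on all of} $\tilde\Dd$, with $\alpha_P\neq0$.

Write $\tilde S$ and $S_0$ for the Serre functors of $\tilde\Dd$ and $\tilde\Aa$, and put $\Phi=[-d]\circ\tilde S$ and $\Phi_0=[-d]\circ S_0$. For $F\in\tilde\Aa$, the trace of $\tilde\Aa$ is an element of
\[
\Hom(F,S_0F)^*=\Hom(S_0F,\tilde SF).
\]
This defines a natural transformation $s\colon\Phi_0\to\Phi$ of exact functors from $\tilde\Aa$ to $\tilde\Dd$. Composition with $s_F[d]$, followed by the trace of $\tilde\Dd$, is the trace of $\tilde\Aa$.

We have $\End(P)=\C$ and $\Phi_0P\cong P$. So $s_P$ gives a morphism $f\colon P\to\Phi P$. The element $\alpha_P$ spans $\Hom(P,P[d])\cong\Hom(P,S_0P)$, so it has nonzero trace in $\tilde\Aa$. Hence $t_\alpha(f)\neq0$. Lemma~(\ref{s:trace}) now gives $c+c(B')\ge d$, that is, $c\ge c(B)$. It also shows that \emph{$f$ is not nilpotent if $c=c(B)$}. \qed

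\subsection{Proof of Theorem~\ref{thm:4}: the case of equality}
Assume that $c=c(B)$ and that $\Aa$ is generated by stable objects. We keep the notation of (\ref{s:ineq}). Choose $N\ge1$ such that $Nc$ is an integer, $\Phi_0^N\cong\mathrm{id}$, and the $N$-th power of the Serre functor of $\Db(B')$ is the shift by $Nc(B')$. Put $\Psi=\Phi^N$. Iterating $s$ we get a natural transformation
\[
u_F\colon F\cong\Phi_0^NF\longrightarrow\Phi\Phi_0^{N-1}F\longrightarrow\dots\longrightarrow\Phi^{N-1}\Phi_0F\longrightarrow\Psi F
\]
on $\tilde\Aa$, whose last arrow is $\Phi^{N-1}(s_F)$. The map $u_P$ is a nonzero multiple of the $N$-th iterate of $f$, so it is not nilpotent.

The category $\tilde\Aa$ is generated by the objects $F=Y\boxtimes M$, where $Y\in\Aa$ is stable and $M$ is an indecomposable projective $B'$-module. For such an object $\Psi F\cong Y'\boxtimes M$, where $Y'=S^NY[-Nc]$ is stable of the same phase as $Y$. As $\Hom(F,\Psi F)=\Hom(Y,Y')$, the map $u_F$ is zero or invertible. By naturality of $u$, a generator with $u_F=0$ and a generator with $u_F$ invertible have no nonzero morphisms between them, in any degree and in either direction. Since $\tilde\Aa$ is connected, only one of the two possibilities occurs.

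The objects $F$ with $u_F$ nilpotent form a thick subcategory. Indeed, let $F'\to F\to F''$ be a triangle, and suppose that the $n$-th iterates of $u_{F'}$ and $u_{F''}$ vanish. Then the $n$-th iterate of $u_F$ factors through $\Psi^nF'$ and vanishes on $F'$. So the $2n$-th iterate is zero. As $u_P$ is not nilpotent, it follows that $u_F$ is invertible for every generator $F=Y\boxtimes M$.

Thus $s_F$ is a split epimorphism, and $\tilde SF=SY\boxtimes SM$ lies in $\tilde\Aa$. Forgetting the action of $B'$ gives $SY\in\Aa$. So $S\Aa\subset\Aa$. The subcategory $\Aa$ is generated by an exceptional sequence, hence admissible. For $A\in\Aa$ and $X\in{}^\perp\Aa$ we have $\Hom(A,X)=\Hom(X,SA)^*=0$. Therefore $\Dd=\Aa\oplus{}^\perp\Aa$, and $\Dd=\Aa$ because $\Dd$ is connected. \qed

\section{The extended canonical algebra of type $(2,3,7)$}

\subsection{}\label{s:eq}
Let $A$ be the extended canonical algebra of weight type $(2,3,7)$. Let $R=\C[x,y,z]/(x^2+y^3+z^7)$, where $x,y,z$ have degrees $21,14,6$. There are equivalences
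\[
\Db(A)\ \cong\ \mathrm D^{\Z}_{\mathrm{Sg}}(R)\ \cong\ \Db(\C\bA_2\otimes\C\bA_6)\ \cong\ \Db(N_{12}(3)).
\]
The first is \cite[Theorem~1]{LP}. The second is the tilting theorem of \cite{KLM} for triangle singularities; for the weights $(2,3,7)$ their grading group is $\Z$. The third is a case of Ladkani's theorem \cite{La} that $\C\bA_m\otimes\C\bA_n$ is derived equivalent to $N_{mn}(m+1)$.

\subsection{Proof of Theorem~\ref{thm:1}}
Let $B=\C\bA_2\otimes\C\bA_6$, so that $c(B)=\frac13+\frac57=\frac{22}{21}$. Applying (\ref{s:prod}) twice to $\Db(\C)$ gives a Gepner stability condition of dimension $22/21$ on $\Db(B)\cong\Db(A)$. Every Gepner stability condition on this category has that dimension, because $S^{21}\cong[22]$.

Conversely, assume $1<c\le22/21$. By Theorem~\ref{thm:3} and (\ref{s:eq}), the category $\Dd$ has a thick subcategory $\Aa\cong\Db(B)$ which is generated by stable objects. Theorem~\ref{thm:4} gives $c\ge22/21$. So equality holds, and Theorem~\ref{thm:4} then gives $\Dd=\Aa\cong\Db(A)$. \qed

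\subsection{Proof of Theorem~\ref{thm:2}}
The listed categories have the stated properties, by \cite{KST} in case (a), by slope stability in case (b) and by Theorem~\ref{thm:1} in case (c).

Conversely, let $\Dd$ have these properties. By Theorem~\ref{thm:1} we may assume $c\le1$. Then $\Hom(X,Y[n])=0$ for all $n\ge2$ and all $X,Y$ in the heart $\mathcal H=\Pp((0,1])$. So $\mathcal H$ is hereditary and $\Dd\cong\Db(\mathcal H)$. By \cite{vR}, a connected hereditary fractionally Calabi--Yau category is derived equivalent to the representations of a Dynkin quiver, to the coherent sheaves on an elliptic curve or on a tubular weighted projective line, or to a tube. The derived category of a tube has no strong generator, so it is not smooth. \qed

\subsection{}\label{s:rem}
We end with two remarks.

A stability condition is often called \emph{Serre invariant} if $S$ acts on it through an element $g$ of the universal cover of $\mathrm{GL}_2^+(\mathbb R)$. Theorem~\ref{thm:1} holds under this hypothesis too, with $c$ the Serre dimension. Indeed, $c$ is the growth rate of the phases of $S^nG$ for a generator $G$ \cite{KOT}, so it is the translation number of the action of $g$ on phases. If $1<c\le22/21$, this number is not an integer, so the matrix of $g$ has no real eigenvalue. After changing the stability condition within its orbit, that matrix is multiplication by a complex number. The number has modulus one, because the masses of stable objects are bounded away from zero. So the stability condition is Gepner.

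The next dimensions realized by extended canonical algebras are $16/15$, $13/12$, $12/11$ and $11/10$, see \cite[Table~2]{LP}. We expect that these and $22/21$ are the only values of $c$ between $1$ and $10/9$, but we have not proved this. We also do not know whether the stability condition can be omitted from Theorem~\ref{thm:2}. For dimension less than one, the corresponding question is raised in \cite{KOT}.

\begin{thebibliography}{99}

\bibitem{ALT} A.~Aravena, P.~Liu and J.~Tevelev, \emph{Gepner stability conditions on hypersurface categories}, arXiv:2611.05350.

\bibitem{Br} T.~Bridgeland, \emph{Stability conditions on triangulated categories}, Ann. of Math. \textbf{166} (2007), 317--345.

\bibitem{EL} A.~Elagin and V.~Lunts, \emph{Three notions of dimension for triangulated categories}, J. Algebra \textbf{569} (2021).

\bibitem{HKS} F.~Haiden, L.~Katzarkov and C.~Simpson, \emph{Spectral networks and stability conditions for Fukaya categories with coefficients}, arXiv:2112.13623.

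\bibitem{HIMO} M.~Herschend, O.~Iyama, H.~Minamoto and S.~Oppermann, \emph{Representation theory of Geigle--Lenzing complete intersections}, Mem. Amer. Math. Soc. \textbf{285} (2023); arXiv:1409.0668.

\bibitem{KST} H.~Kajiura, K.~Saito and A.~Takahashi, \emph{Matrix factorizations and representations of quivers II: type ADE case}, Adv. Math. \textbf{211} (2007).

\bibitem{KOT} K.~Kikuta, G.~Ouchi and A.~Takahashi, \emph{Serre dimension and stability conditions}, Math. Z. \textbf{299} (2021); arXiv:1907.10981.

\bibitem{KLM} D.~Kussin, H.~Lenzing and H.~Meltzer, \emph{Triangle singularities, ADE-chains, and weighted projective lines}, Adv. Math. \textbf{237} (2013); arXiv:1203.5505.

\bibitem{La} S.~Ladkani, \emph{On derived equivalences of lines, rectangles and triangles}, J. London Math. Soc. \textbf{87} (2013).

\bibitem{LMR} H.~Lenzing, H.~Meltzer and S.~Ruan, \emph{Nakayama algebras and Fuchsian singularities}, arXiv:2112.15587.

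\bibitem{LP} H.~Lenzing and J.~A. de la Pe\~na, \emph{Extended canonical algebras and Fuchsian singularities}, arXiv:math/0611532.

\bibitem{LS} V.~Lunts and O.~Schn\"urer, \emph{Smoothness of equivariant derived categories}, Proc. London Math. Soc. \textbf{108} (2014).

\bibitem{Or} D.~Orlov, \emph{Derived categories of coherent sheaves and triangulated categories of singularities}, in: Algebra, Arithmetic, and Geometry, Vol.~II, Progr. Math. \textbf{270}, Birkh\"auser, 2009.

\bibitem{Qiu} Y.~Qiu, \emph{Global dimension function on stability conditions and Gepner equations}, arXiv:1807.00010.

\bibitem{vR} A.-C. van Roosmalen, \emph{Abelian hereditary fractionally Calabi--Yau categories}, Int. Math. Res. Not. (2012), no.~12.

\bibitem{Su} B.~Sung, \emph{Stability conditions on non-commutative curves}, arXiv:2210.08637.

\bibitem{To} Y.~Toda, \emph{Gepner type stability conditions on graded matrix factorizations}, Algebr. Geom. \textbf{1} (2014); arXiv:1302.6293.

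\end{thebibliography}

\end{document}
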